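\documentclass[reqno]{amsart}
\usepackage[a4paper,textwidth=16.3cm]{geometry}
\usepackage{amssymb,enumitem,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Win}{W^{\rm in}}
\newcommand{\Wcpl}{W^{\rm cpl}}
\newcommand{\Wel}{W^{\rm el}}
\newcommand{\src}{\mathfrak{h}}
\newcommand{\tri}{\mathbin{\vdots}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Uniqueness and regularity in nonlinear thermoviscoelasticity}
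\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A02, 35B65, 35Q74, 74D10, 74F05}
\keywords{Thermoviscoelasticity, large strains, frame indifference, uniqueness, maximal regularity.}

\begin{abstract}
We study the quasi-static Kelvin--Voigt system of thermoviscoelasticity for second-grade materials at large strains, with a frame-indifferent viscous stress and the full dissipation rate as a heat source. Global weak solutions are known to exist. We prove that, in two and three dimensions, they are unique and depend Lipschitz continuously on compatible initial data, without any restriction on the size of the data or on the time horizon. The result concerns bodies held fixed along their boundary, with a strongly convex strain-gradient energy, temperature-independent viscosity and conductivity, and a heat capacity whose relative variation in temperature stays below a universal constant. We also show that every weak solution of this system becomes more regular at once: at positive times, the strain rate has a square-integrable gradient and the temperature is a strong solution of the heat equation.
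\end{abstract}

\maketitle

\section{Introduction}

In a Kelvin--Voigt solid, the stress is the sum of an elastic and a viscous part. At large strains, frame indifference requires the viscous part to be expressed through the right Cauchy--Green tensor and its rate \cite{Antman}. It therefore depends on the strain even if it is linear in the strain rate. The work of the viscous stress turns into heat, and the temperature acts back on the elastic stress. One arrives at a quasilinear momentum balance coupled to a heat equation whose source is quadratic in the strain rate. As far as energy estimates can tell, this source is merely integrable.

Let us recall what is known. The one-dimensional theory goes back to {\sc Dafermos} \cite{Dafermos}. In higher dimensions and at small strains, the $L^1$-theory of \cite{BG} led to existence results such as \cite{Roubicek}; see \cite{Winkler} for recent progress. For isothermal simple materials at large strains, solutions near equilibrium and for short times are found in \cite{PF,LM}. Planar uniqueness is proved in \cite{KLST} for a viscous stress that is not frame indifferent. For second-grade materials, isothermal existence results are due to \cite{FK,MR,Machill}, and {\sc Mielke and Roub\'{\i}\v{c}ek} \cite{MR} constructed global weak solutions of the thermally coupled system. Their model has since been linearized \cite{BFK}, discretized in a frame-indifferent way \cite{BFHKM}, and extended to include inertia \cite{ABFS}. {\sc Badal, Friedrich, Kru\v{z}\'{\i}k, and Machill} \cite{BFKM} found solutions with positive temperature and linearized at a positive temperature.

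In these works on the coupled system, solutions arise as limits of subsequences of approximations. This leaves open whether the model determines the evolution of the body at all. The issue is visible in \cite{BFKM}, where the results hold for solutions selected by a particular regularization. To our knowledge, no uniqueness theorem is available for the coupled system at large strains in more than one dimension. The closest regularity result is the spatial estimate in \cite{ABFS} for strain-gradient energies depending only on $\Delta y$.

In this article we prove uniqueness and Lipschitz stability for large data in dimensions two and three (Theorem~\ref{thm:unique}). Uniqueness holds in the full class of weak solutions of \cite{MR}, in which the temperature lies only in $L^1(0,T;W^{1,1})$. It rests on a regularity theorem for all such solutions (Theorem~\ref{thm:reg}). Smoothness is neither claimed nor needed.

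We describe the argument for the simplified system
\begin{equation*}
-\diver\big(\A(\nabla y)\partial_t\nabla y+\sigma(\theta)-\diver\partial H(\nabla^2y)\big)=0,\qquad
\partial_t\theta-\Delta\theta=\A(\nabla y)\partial_t\nabla y:\partial_t\nabla y ,
\end{equation*}
where $H$ is convex with growth of order $p>d$. For the difference $u=y_1-y_2$ of two solutions, monotonicity can control $\nabla u$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$. It does not control $\partial_t\nabla u$, and yet this is the quantity that enters the difference of the heat sources. We test that difference with the solution $\varphi$ of a dual heat equation and use the mechanical equation to remove $\partial_t\nabla u$. With $G_i=\nabla^2y_i$ and $S_i=\partial H(G_i)$, the leading term becomes
\begin{equation}\label{intro}
\int_0^T\!\!\int_\Omega\varphi\,(S_1-S_2)\tri\partial_t(G_1+G_2)\di x\di t .
\end{equation}
This term cannot be estimated directly, since $\partial_tG_1$ is not controlled with the weight $|G_2|^{p-2}$. An identity of relative-energy type moves the time derivative onto $\varphi$ and $S_1+S_2$, where the weights match. The remainder requires $G_i\in L^\infty_tL^\lambda_x$ for some $\lambda>3(p-2)$. In three dimensions this lies beyond the energy bound, and we prove it up to the boundary for every $\lambda<3p$.

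Before any of this is possible, $\partial_tG_i$ has to exist. Differentiating the mechanical equation in time produces a term cubic in the strain rate, which is supercritical in three dimensions. We overcome it by an iteration in fractional Sobolev spaces in time, which exploits the H\"older continuity of $\nabla y$ and alternates with estimates for the temperature.

Several ideas are borrowed. Fractional differentiability of the time derivative was extracted from the variational structure of degenerate parabolic systems by {\sc Frehse and Schwarzacher} \cite{FS}. Trading the dissipation rate for the mechanical equation is used for existence purposes in \cite{ABFS}. Uniqueness by duality, Cordes-type perturbation, and tangential difference quotients are classical.

Our hypotheses are narrower than those of the existence theory. The body is held fixed along its whole boundary. Viscosity and conductivity do not depend on temperature (but see Remark~\ref{rem:k}), and the heat capacity depends on it only mildly. For uniqueness we need $H$ to be strongly convex. This is allowed in \cite{MR}, but it excludes $H(G)=|G|^p$ and the densities used in \cite{BFK,BFKM}; for those we obtain only the first part of Theorem~\ref{thm:reg}. We do not know whether uniqueness persists without these restrictions.

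The paper is organized as follows. Section~\ref{sec:model} contains the model and the main results. Section~\ref{sec:time} treats the time regularity of the strain rate, Section~\ref{sec:heat} the regularity of the temperature, and Section~\ref{sec:space} the integrability of second gradients. Uniqueness and stability are proved in Section~\ref{sec:unique}.

\section{The model and main results}\label{sec:model}

\subsection*{Notation}
Let $d\in\{2,3\}$ and $p>d$. Let $\Omega\subset\R^d$ be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$, and set $I=[0,T]$ and $Q=I\times\Omega$. We write $\|\cdot\|_b$ for the norm of $L^b(\Omega)$, abbreviate $L^r(I;L^b(\Omega))$ by $L^rL^b$, and do the same for other Bochner spaces. Target spaces are omitted. The symbols $\cdot$, $:$, and $\tri$ are the scalar products of tensors of order one, two, and three, and $GL^+(d)$ is the set of matrices with positive determinant. Constants $c,C>0$ may change from line to line. We put
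\[
\cV:=W^{2,p}(\Omega;\R^d)\cap H^1_0(\Omega;\R^d),\qquad
\mathcal Y_{\id}:=\{y\in\id+\cV:\ \det\nabla y>0\text{ in }\overline\Omega\}.
\]

\subsection{Modeling assumptions}
Fix constants $0<c_0<C_0$.

\subsection*{Mechanical and coupling energy}
The free energy density is $\Wel(F)+\Wcpl(F,\theta)+H(G)$, where $F$ and $G$ stand for $\nabla y$ and $\nabla^2y$. All three terms are frame indifferent, and $\Wel\in C^2(GL^+(d))$. On $H$ we impose:
\begin{enumerate}[label=(H.\arabic*)]
\item\label{H1} $H$ is convex and $C^1$, and $c_0|G|^p\le H(G)\le C_0(1+|G|^p)$;
\item\label{H2} $H$ is $C^2$, and $c_0(1+|G|)^{p-2}|Z|^2\le\partial^2H(G)[Z,Z]\le C_0(1+|G|)^{p-2}|Z|^2$ for all $G,Z$.
\end{enumerate}
The thermal part of the internal energy is $\Win:=\Wcpl-\theta\partial_\theta\Wcpl$, and the heat capacity is $c_V:=\partial_\theta\Win$. We assume:
\begin{enumerate}[label=(C.\arabic*)]
\item\label{C1} $\Wcpl$ is continuous on $GL^+(d)\times[0,\infty)$, is $C^2$ for $\theta>0$, and vanishes for $\theta=0$. The function $|\partial_F\Wcpl|+|\partial_F^2\Wcpl|+(1+\theta)|\partial_{F\theta}\Wcpl|$ is bounded on $K\times(0,\infty)$ for each compact $K\subset GL^+(d)$;
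\item\label{C2} $\Win$ extends to a $C^1$ function on $GL^+(d)\times[0,\infty)$ with $\Win(F,0)=0$, and $c_0\le c_V\le C_0$;
\item\label{C3} there is a continuous $\bar c\colon GL^+(d)\to(0,\infty)$ with $|c_V(F,\theta)-\bar c(F)|\le\eta_*\bar c(F)$ for all $F$ and $\theta$.
\end{enumerate}
Here $\eta_*>0$ is the numerical constant fixed after Lemma~\ref{lem:lamberton}. It does not depend on $\Omega$, $T$, $p$, the material, or the data. We write $\pi:=\partial_F\Wcpl$ and $\sigma:=\partial_F\Wel+\pi$. For each compact $K\subset GL^+(d)$, the assumptions give:
\begin{equation}\label{lip}
\text{on }K\times[0,\infty),\ \sigma\text{ and }\pi\text{ are bounded and Lipschitz, and }\Win\text{ is Lipschitz.}
\end{equation}

\subsection*{Dissipation and heat conduction}
The dissipation potential is $\frac12\dot C:D(C)\dot C$, where $C=F^TF$ and $\dot C=\dot F^TF+F^T\dot F$. We assume:
\begin{enumerate}[label=(D.\arabic*)]
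\item\label{D1} $D$ is $C^1$, $D_{ijkl}=D_{jikl}=D_{klij}$, and $c_0|\dot C|^2\le\dot C:D(C)\dot C\le C_0|\dot C|^2$ for symmetric $C,\dot C$.
\end{enumerate}
The viscous stress is then $\A(F)\dot F:=2FD(C)\dot C$. The linear map $\A(F)$ is symmetric and is $C^1$ in $F$. Fourier's law holds in the deformed configuration with a constant, symmetric, positive definite matrix $\K$, whose pull-back is $\cK(F):=\det(F)F^{-1}\K F^{-T}$.

\subsection*{Equations of nonlinear thermoviscoelasticity}
Let $f\in W^{1,1}(I;L^2(\Omega))$, $0\le\theta_\flat\in H^1(I\times\Gamma)$, and $\kappa\ge0$. With $F=\nabla y$ and $\dot F=\partial_t\nabla y$, the system reads
\begin{equation}\label{system}
\begin{aligned}
-\diver\big(\sigma(F,\theta)+\A(F)\dot F-\diver\partial H(\nabla^2y)\big)&=f,\\
\partial_t\Win(F,\theta)-\diver(\cK(F)\nabla\theta)&=\src:=\A(F)\dot F:\dot F+\pi(F,\theta):\dot F .
\end{aligned}
\end{equation}
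On $I\times\Gamma$ we require
\begin{equation}\label{bc}
y=\id,\qquad\partial H(\nabla^2y):(\nu\otimes\nu)=0,\qquad\cK(F)\nabla\theta\cdot\nu+\kappa\theta=\kappa\theta_\flat .
\end{equation}
The initial data are $y_0\in\mathcal Y_\id$ and $0\le\theta_0\in L^1(\Omega)$. The following notion is that of \cite[Definition~2.1]{MR}.

\begin{definition}[Weak solution]\label{def:weak}
Let $y\colon I\to\mathcal Y_\id$ be weakly continuous in $W^{2,p}(\Omega)$, with $y\in H^1H^1$, $\inf_Q\det\nabla y>0$, and $y(0)=y_0$. Let $0\le\theta\in L^1W^{1,1}$. The pair $(y,\theta)$ is a \emph{weak solution} of \eqref{system}--\eqref{bc} if
\begin{equation}\label{weakmech}
\int_Q\partial H(\nabla^2y)\tri\nabla^2z+\big(\sigma(F,\theta)+\A(F)\dot F\big):\nabla z=\int_Qf\cdot z
\end{equation}
for all smooth $z$ vanishing on $I\times\Gamma$, and
\begin{equation}\label{weakheat}
\int_Q\cK(F)\nabla\theta\cdot\nabla\varphi-\Win(F,\theta)\partial_t\varphi-\src\varphi+\kappa\int_{I\times\Gamma}(\theta-\theta_\flat)\varphi=\int_\Omega\Win(\nabla y_0,\theta_0)\varphi(0)
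\end{equation}
for all smooth $\varphi$ with $\varphi(T)=0$.
\end{definition}

Weak solutions are constructed in \cite[Theorem~2.2]{MR} under global growth conditions on $\Wel$ and $\Wcpl$; see the example below. Our proofs do not use these conditions.

\subsection{Regularity and uniqueness}
We call $(y_0,\theta_0)$ \emph{compatible} if $\theta_0\in H^1(\Omega)$ and there is $\Sigma_0\in L^2(\Omega)$ with
\begin{equation}\label{compat}
\int_\Omega\partial H(\nabla^2y_0)\tri\nabla^2z+\Sigma_0:\nabla z=0\qquad\text{for all }z\in\cV .
\end{equation}
This holds if $\partial H(\nabla^2y_0)$ lies in $H^1(\Omega)$ and satisfies the second condition in \eqref{bc}, for instance if $y_0=\id$.

\begin{theorem}[Regularity of weak solutions]\label{thm:reg}
Assume \ref{H1}, \ref{C1}--\ref{C3}, and \ref{D1}. Every weak solution with compatible initial data satisfies
\begin{equation}\label{reg1}
\partial_t\nabla y\in L^\infty L^2\cap L^3(Q),\qquad\partial_t\theta\in L^{3/2}(Q),\qquad\theta\in L^2H^1 .
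\end{equation}
If \ref{H2} holds as well, then
\begin{equation}\label{reg2}
(1+|\nabla^2y|)^{\frac{p-2}2}\,\partial_t\nabla^2y\in L^2(Q),\qquad\nabla^2y\in L^\infty L^\lambda\quad\text{for all }\lambda<3p .
\end{equation}
For arbitrary initial data, the same statements hold on $[t_0,T]$ for each $t_0>0$.
\end{theorem}

\begin{theorem}[Uniqueness and stability]\label{thm:unique}
Assume \ref{H1}--\ref{H2}, \ref{C1}--\ref{C3}, and \ref{D1}. Any two weak solutions $(y_i,\theta_i)$ with the same $f$ and $\theta_\flat$ and with compatible initial data $(y_{0,i},\theta_{0,i})$ satisfy
\begin{equation}\label{stab}
\|y_1-y_2\|_{L^\infty H^1\cap L^2H^2}+\|\theta_1-\theta_2\|_{L^2L^{6/5}}\le C\big(\|y_{0,1}-y_{0,2}\|_{W^{2,p}}+\|\theta_{0,1}-\theta_{0,2}\|_1\big).
\end{equation}
The constant depends on the solutions only through bounds for $\|1/\det\nabla y_i\|_{L^\infty(Q)}$ and for the norms in \eqref{reg1}--\eqref{reg2}. In particular, there is at most one weak solution with given compatible data. For arbitrary initial data, two weak solutions that agree at some positive time agree at all later times.
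\end{theorem}

For compatible data and materials covered by \cite{MR}, the problem thus has exactly one weak solution, and all approximation schemes that produce weak solutions have the same limit.

\begin{remark}\label{rem:k}
If $\kappa=0$, both theorems extend to conductivities $k(\theta)\K$ with $k$ continuous and $c_0\le k\le C_0$, provided \ref{C3} is imposed on $c_V/k$. Indeed, the new unknown $\int_0^\theta k$ solves a system of the form \eqref{system}--\eqref{bc}. Our proofs use $\sigma$, $\pi$, and $\Win$ only through \eqref{lip}, \ref{C2}, and \ref{C3}, and these properties hold after the substitution.
\end{remark}

\subsection*{Example}
Let $\Wel(F)\ge c_0(|F|^2+\det(F)^{-pd/(p-d)})$, and take
\[
H(G)=(1+|G|^2)^{p/2},\qquad\Wcpl(F,\theta)=\frac{\theta}{1+\theta}\,\phi(F)+C_1\theta(1-\log\theta).
\]
Here $\phi$ is frame indifferent, and bounded together with its first two derivatives. Energies of this type are proposed in \cite[Examples~2.4 and~2.5]{MR} and \cite[Appendix~B]{BFKM}, where $\phi$ is the difference between the energies of austenite and martensite. We have $c_V=C_1+2\theta(1+\theta)^{-3}\phi(F)$, so \ref{C3} holds if $\sup|\phi|\le\eta_*C_1$. The energy $\Wel$ may have several wells.

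\section{Time regularity of the strain rate}\label{sec:time}

For $y$ as in Definition~\ref{def:weak}, we write $F=\nabla y$, $G=\nabla^2y$, and $S=\partial H(G)$, and a dot denotes $\partial_t$. Since $F\in L^\infty W^{1,p}\cap H^1L^2$, the Gagliardo--Nirenberg inequality gives $\alpha=\alpha(d,p)\in(0,\frac12)$ with
\begin{equation}\label{holder}
\|F(t)-F(t')\|_\infty\le C|t-t'|^\alpha .
\end{equation}
Hence $F$ is continuous on $\overline Q$ and takes values in a compact subset of $GL^+(d)$. The generalized Korn inequality of Neff and Pompe, in the uniform version of \cite[Theorem~3.3]{MR}, yields
\begin{equation}\label{korn}
\int_\Omega\A(F(t))\nabla z:\nabla z\ge c\|\nabla z\|_2^2\qquad\text{for all }z\in H^1_0(\Omega),\ t\in I .
\end{equation}
Let $\Lambda:=\nabla(-\Delta)^{-1}f\in W^{1,1}L^2$, with the Dirichlet Laplacian. By density, \eqref{weakmech} says that for a.e.\ $t$
\begin{equation}\label{mech}
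\int_\Omega S\tri\nabla^2z+P:\nabla z=0\quad\text{for all }z\in\cV,\qquad P:=\A(F)\dot F+\Sigma,
\end{equation}
where $\Sigma=\sigma(F,\theta)-\Lambda$. In this section we regard $\Sigma$ as given.

\begin{proposition}[Time regularity]\label{prop:time}
Assume \ref{H1}, \ref{D1}, and \eqref{compat}. Let $y$ solve \eqref{mech} with $\Sigma\in W^{1,1}L^2+H^aL^2$, where $a\in(0,1)\setminus\{\frac12\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\dot F\in L^q(Q)$ for all $q<2+\min\{2a,1\}/(1-\alpha)$.
\item If $a>\frac12$, then $\dot F\in L^\infty L^2$. If moreover \ref{H2} holds, then $(1+|G|)^{(p-2)/2}\dot G\in L^2(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1 (Extension to negative times):}
For $t<0$ set $y(t)=y_0$ and $\Sigma(t)=\Sigma_0$. Then \eqref{mech} holds for a.e.\ $t<T$. We can write $\Sigma=\Sigma'+\Sigma''$, where $\Sigma'$ has bounded variation with values in $L^2(\Omega)$ and $\Sigma''$ is the restriction of a function in $H^a(\R;L^2(\Omega))$. If $a>\frac12$, we first move the initial value of the $H^a$ part into $\Sigma'$.

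In this proof, $\iint$ and $\|\cdot\|_{L^q}$ refer to $(-\infty,T)\times\Omega$. For $0<h\le1$ let $\delta_hv(t):=v(t)-v(t-h)$ and
\[
M_h(t):=\frac{\delta_hF(t)}h=\fint_{t-h}^t\dot F .
\]
We have $\|\delta_hF\|_{L^q}\le h\|\dot F\|_{L^q}$, as well as
\begin{equation}\label{sigma}
\int_{-\infty}^T\|\delta_h\Sigma'\|_2\di t\le Ch,\qquad\|\delta_h\Sigma\|_{L^2}^2\le Ch^{\min\{1,2a\}} .
\end{equation}
In Steps 2 and 3 we suppose that
\begin{equation}\label{hyp}
\dot F\in H^sL^2\cap L^q(Q)\qquad\text{for some }s\in[0,\tfrac12),\ q\in[2,3].
\end{equation}

\emph{Step 2 (Monotonicity):}
Set $\mu(h):=\iint\delta_hS\tri\delta_hG$. The integrand is nonnegative by convexity. We test \eqref{mech} at times $t$ and $t-h$ with $\delta_hy(t)$, subtract, and integrate over $t<\tau$. This gives
\begin{align*}
&\frac12\int_\Omega\big(\A(F)\delta_hF:\delta_hF\big)(\tau)+\int_{-\infty}^\tau\!\int_\Omega\delta_hS\tri\delta_hG\\
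&\qquad=\int_{-\infty}^\tau\!\int_\Omega\Big(\tfrac12\partial_t\big(\A(F)\big)\delta_hF-\delta_h\big(\A(F)\big)\dot F(\cdot-h)-\delta_h\Sigma\Big):\delta_hF .
\end{align*}
By H\"older's inequality and \eqref{holder}, the first two terms on the right are bounded by
\[
C\|\dot F\|_{L^q}\|\delta_hF\|_{L^q}^{q-1}\|\delta_hF\|_{L^\infty}^{3-q}\le Ch^{q-1+\alpha(3-q)} .
\]
The contribution of $\Sigma'$ is at most $Ch\sup_t\|\delta_hF(t)\|_2$.

For $\Sigma''$ we use that, when $s<\frac12$, extension by zero and multiplication by $\mathbf 1_{(-\infty,\tau)}$ are bounded on $H^s$ \cite[Chapter~1, Section~11]{LionsMagenes}. Hence $\mathbf 1_{(-\infty,\tau)}\delta_hF$ has norm at most $Ch$ in $H^s(\R;L^2)$, uniformly in $\tau$. By Plancherel's theorem, $\delta_h\Sigma''$ has norm at most $Ch^{\min\{1,a+s\}}$ in $H^{-s}(\R;L^2)$. Using \eqref{korn} and Young's inequality, we conclude that
\begin{equation}\label{mono}
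\sup_{t\le T}\|\delta_hF(t)\|_2^2+\mu(h)\le C\big(h^{1+\min\{1,a+s\}}+h^{q-1+\alpha(3-q)}\big).
\end{equation}

\emph{Step 3 (Variance of the strain rate):}
Let $\Phi(y):=\int_\Omega H(\nabla^2y)$ on $\id+\cV$, extended by $+\infty$ to $\id+H^1_0(\Omega)$. This functional is convex and lower semicontinuous. By \eqref{mech}, $z\mapsto-\int_\Omega P(t):\nabla z$ is a subgradient at $y(t)$, and it is square integrable in time. The chain rule for convex functionals \cite[Lemme~3.3]{Brezis} shows that $\Phi(y(\cdot))$ is absolutely continuous with derivative $-\int_\Omega P:\dot F$.

Fix $t\le T$ and put $J=(t-h,t)$. The chain rule and \eqref{mech} give
\[
X_h(t):=\int_J\int_\Omega P(r):\big(\dot F(r)-M_h(t)\big)\di x\di r=\Phi(y(t-h))-\Phi(y(t))+\fint_J\Phi'(y(r))[\delta_hy(t)]\di r .
\]
By convexity, we have for $r\in J$
\[
\Phi(y(t-h))-\Phi(y(t))\le-\Phi'(y(r))[y(t)-y(r)]-\Phi'(y(t-h))[y(r)-y(t-h)] .
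\]
Therefore $X_h(t)\le\fint_J\big(\Phi'(y(r))-\Phi'(y(t-h))\big)[y(r)-y(t-h)]\di r$, and so
\begin{equation}\label{X}
\int_{-\infty}^TX_h(t)\di t\le\sup_{k\le h}\mu(k).
\end{equation}
On the other hand,
\[
X_h(t)=\frac h2\fint_J\fint_J\int_\Omega\big(P(r)-P(r')\big):\big(\dot F(r)-\dot F(r')\big)\di x\di r\di r' .
\]
By \eqref{korn} and Young's inequality, the inner integral is at least
\[
c\|\dot F(r)-\dot F(r')\|_2^2-C\big\||F(r)-F(r')|\,|\dot F(r')|\big\|_2^2-C\|\Sigma(r)-\Sigma(r')\|_2^2 .
\]
For $k\le h$, H\"older's inequality and \eqref{holder} give
\[
\iint|\delta_kF|^2\big(|\dot F|^2+|\dot F(\cdot-k)|^2\big)\le Ck^{q-2+\alpha(4-q)} .
\]
Now take $s<\bar a:=\min\{a,\frac12\}$ and $q=2+2s$, and define $s_+$ by
\[
2s_+:=\min\{a+s,\ 2s+\alpha(1-2s)\}.
\]
Combining the last estimates with \eqref{sigma}, \eqref{mono}, and \eqref{X}, we obtain
\begin{equation}\label{var}
\int_{-\infty}^T\fint_{t-h}^t\|\dot F(r)-M_h(t)\|_2^2\di r\di t\le Ch^{2s_+}.
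\end{equation}

\emph{Step 4 (Iteration):}
By Jensen's inequality, \eqref{var} implies $\|M_h-M_{2h}\|_{L^2}\le Ch^{s_+}$. Since $M_h\to\dot F$ in $L^2$, summing over dyadic scales gives $\|\dot F-M_h\|_{L^2}\le Ch^{s_+}$. As $\delta_hM_h=2(M_h-M_{2h})$, it follows that $\|\delta_h\dot F\|_{L^2}\le Ch^{s_+}$. Thus $\dot F\in H^{s'}L^2$ for all $s'<s_+$.

Moreover, $\|M_h\|_{L^\infty}\le Ch^{\alpha-1}$ by \eqref{holder}. Hence, for $q'\ge2$,
\[
\|M_h-M_{2h}\|_{L^{q'}}^{q'}\le Ch^{2s_+-(1-\alpha)(q'-2)} .
\]
Summing once more, we find $\dot F\in L^{q'}(Q)$ for all $q'<2+2s_+/(1-\alpha)$.

In particular, if \eqref{hyp} holds for $(s,2+2s)$, then it holds for $(s',2+2s')$ whenever $s'<s_+$. It holds for $s=0$. The map $s\mapsto s_+$ is continuous, satisfies $s<s_+<\bar a$ on $[0,\bar a)$, and tends to $\bar a$ as $s\to\bar a$. Hence \eqref{hyp} holds for $(s,2+2s)$ for all $s<\bar a$, and (i) follows.

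\emph{Step 5 (Proof of \textup{(ii)}):}
If $a>\frac12$, then (i) shows that \eqref{hyp} holds with $q=3$ and some $s\ge1-a$. The right-hand side of \eqref{mono} is then $Ch^2$, so $\dot F\in L^\infty L^2$. Under \ref{H2}, we have $\delta_hS\tri\delta_hG\ge c(1+|G|)^{p-2}|\delta_hG|^2$. Dividing by $h^2$ and letting $h\to0$ concludes the proof.
\end{proof}

\section{Regularity of the temperature}\label{sec:heat}

\subsection{A linear heat equation with measurable heat capacity}
We need maximal regularity for the exponents
\[
\mathcal P:=\{(\tfrac65,\tfrac65),(\tfrac32,\tfrac32)\}\cup\{(2,b):2\le b\le6\}.
\]

\begin{lemma}\label{lem:lamberton}
There is a number $K_*\ge1$ with the following property. Let $-A$ generate a symmetric sub-Markovian semigroup on a $\sigma$-finite measure space, let $J$ be an interval of length at most one, and let $(r,b)\in\mathcal P$. Then the solution of $\partial_t\psi+A\psi=g$ with zero initial value satisfies $\|\partial_t\psi\|_{L^r(J;L^b)}\le K_*\|g\|_{L^r(J;L^b)}$.
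\end{lemma}

\begin{proof}
For a fixed semigroup and $r=b\in(1,\infty)$, the estimate is the theorem of Lamberton \cite{Lamberton}. Maximal regularity does not depend on the time exponent \cite{Dore}, so it holds for all $r,b\in(1,\infty)$. Suppose that, for one pair $(r,b)$, the best constants were unbounded along a sequence of semigroups. Their direct sum is again symmetric and sub-Markovian on the disjoint union of the measure spaces, and it would violate this result. Uniformity for $2\le b\le6$ follows by interpolation.
\end{proof}

We fix the constant in \ref{C3} as $\eta_*:=1/(8K_*)$.

Let $y$ be as in Definition~\ref{def:weak}. Since $y(t)=\id$ on $\Gamma$ and $\det F>0$, the map $y(t)$ is a $C^1$-diffeomorphism of $\overline\Omega$ \cite[Theorem~5.5-2]{Ciarlet}. For a function $\psi$ on $Q$ we write $\psi^y(t,x):=\psi(t,y(t,x))$, and we define the Eulerian velocity $v$ by $v^y=\dot y$. Then
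\begin{equation}\label{euler}
\partial_t(\psi^y)=(\partial_t\psi+v\cdot\nabla\psi)^y,\qquad
\int_\Omega\cK(F)\nabla\chi^y\cdot\nabla\psi^y=\int_\Omega\K\nabla\chi\cdot\nabla\psi,\qquad\psi^y=\psi\text{ on }\Gamma .
\end{equation}
In these variables, the diffusion operator $L\psi:=-\diver(\K\nabla\psi)$ and the boundary operator $B\psi:=\K\nabla\psi\cdot\nu+\kappa\psi$ do not depend on time.

Let $\cZ_{r,b}:=W^{1,r}L^b\cap L^rW^{2,b}$. We use the standard embeddings (see e.g.\ \cite{DHP})
\begin{equation}\label{embed}
\cZ_{r,b}\subset L^{r_1}W^{1,b_1}\quad\text{if }2\big(\tfrac1r-\tfrac1{r_1}\big)+d\big(\tfrac1b-\tfrac1{b_1}\big)<1,\qquad\cZ_{2,b}\subset C(I;W^{1,b})\quad\text{if }b\ge2,
\end{equation}
where $r_1\ge r$ and $b_1\ge b$. We call a measurable function $\tilde c$ on $Q$ \emph{admissible} if $|\tilde c-\bar c(F)|\le\eta_*\bar c(F)$, and we then define $\gamma$ by $\gamma^y=\tilde c/\det F$.

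\begin{lemma}[Maximal regularity]\label{lem:linear}
Suppose that $\dot F\in L^q(Q)$ for some $q>\frac52$. Let $(r,b)\in\mathcal P$, and let $\tilde c$ be admissible. Then $\psi\mapsto v\cdot\nabla\psi$ is bounded from $\cZ_{r,b}$ to $L^rL^b$. For each $g\in L^rL^b$, the problem
\[
\gamma(\partial_t\psi+v\cdot\nabla\psi)+L\psi=g,\qquad B\psi=0,\qquad\psi(0)=0
\]
has a unique solution in $\cZ_{r,b}$, and $\|\psi\|_{\cZ_{r,b}}\le C\|g\|_{L^rL^b}$. For each $\tau\in(0,T]$, the same holds on $(0,\tau)$ for the backward problem
\begin{equation}\label{backward}
-\gamma(\partial_t\psi+v\cdot\nabla\psi)+L\psi=g,\qquad B\psi=0,\qquad\psi(\tau)=0 .
\end{equation}
The constant is independent of $\tilde c$ and $\tau$. It depends on $y$ only through bounds for $\|y\|_{L^\infty W^{2,p}}$, $\|1/\det F\|_{L^\infty(Q)}$, and $\|\dot F\|_{L^q(Q)}$.
\end{lemma}

\begin{proof}
We may assume $q<3$. Then $v\in L^qL^{q^*}$ with $q^*=3q/(3-q)>15$, and $2/q+3/q^*=5/q-1<1$. Choose $q_1\in(2,q)$ with $2/q_1+3/q^*<1$. H\"older's inequality and \eqref{embed} give the boundedness of $\psi\mapsto v\cdot\nabla\psi$. If $\psi$ vanishes at the left endpoint of $J=[t_0,t_1]$, they give more precisely
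\begin{equation}\label{drift}
\|v\cdot\nabla\psi\|_{L^r(J;L^b)}\le C|J|^{1/q_1-1/q}\|\psi\|_{\cZ_{r,b}(J)} .
\end{equation}
Define $\bar\gamma$ by $\bar\gamma^y=\bar c(F)/\det F$, and let $\gamma_0:=\bar\gamma(t_0,\cdot)$. By \eqref{holder}, $\bar\gamma$ is uniformly continuous. Hence $|\gamma/\gamma_0-1|\le2\eta_*$ on $J\times\Omega$ if $J$ is short.

The operator $A=\gamma_0^{-1}L$ with boundary condition $B\psi=0$ is associated with the Dirichlet form $\int_\Omega\K\nabla\psi\cdot\nabla\chi+\kappa\int_\Gamma\psi\chi$ on $L^2(\Omega,\gamma_0\di x)$. By elliptic regularity, its domain in $L^b$ is $\{\psi\in W^{2,b}:B\psi=0\}$. In terms of $g_0:=\partial_t\psi+A\psi$, the equation on $J$ reads
\[
g_0+(\gamma/\gamma_0-1)\partial_t\psi+(\gamma/\gamma_0)\,v\cdot\nabla\psi=g/\gamma_0 .
\]
By Lemma~\ref{lem:lamberton} and \eqref{drift}, the second and third terms together define an operator acting on $g_0\in L^r(J;L^b(\gamma_0\di x))$ with norm at most $2\eta_*K_*+C|J|^{1/q_1-1/q}$. This is at most $\frac12$ if $J$ is short. A Neumann series therefore solves the problem on $J$ with zero initial value.

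We cover $I$ in finitely many steps, at each step subtracting an extension of the solution already found. The backward problem follows by reversing time.
\end{proof}

\subsection{The temperature of a weak solution}
Let $(y,\theta)$ be a weak solution and $w:=\Win(F,\theta)$. Then $c_0\theta\le w\le C_0\theta$, and $w\in L^1W^{1,1}$ by \eqref{lip}. By \eqref{weakheat} there is $k\in L^1(I)$ such that, for a.e.\ $t_1<t_2$ and all Lipschitz functions $\chi$,
\begin{equation}\label{dual}
\Big|\int_\Omega(w(t_2)-w(t_1))\chi\Big|\le\|\chi\|_{W^{1,\infty}}\int_{t_1}^{t_2}k .
\end{equation}
Taking $\chi=1$ gives $\theta\in L^\infty L^1$. Interpolating with $L^1W^{1,1}\subset L^1L^{3/2}$, we get $\theta\in L^2L^{6/5}$.

\begin{lemma}[First gain of integrability]\label{lem:first}
If \eqref{compat} holds, then $\dot F\in L^q(Q)$ for some $q>\frac52$.
\end{lemma}

\begin{proof}
For $e\in W^{1,1}(\Omega)$ and $0<\rho\le1$, we have $\|e\|_1\le C\rho\|e\|_{W^{1,1}}+C\rho^{-1}\|e\|_{(W^{1,\infty})^*}$. To see this, extend $e$ and $\operatorname{sign}e$ by zero and mollify the latter at scale $\rho$. We apply this inequality to $e=\delta_hw(t)$ with $\rho=h^{1/2}$. By \eqref{dual}, we find $\int_h^T\|\delta_hw\|_1\le Ch^{1/2}$.

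By \eqref{lip} and \ref{C2}, we have $|\delta_h\sigma(F,\theta)|^2\le C|\delta_h\sigma(F,\theta)|\le C(|\delta_hw|+|\delta_hF|)$. Hence $\sigma(F,\theta)\in H^aL^2$ for all $a<\frac14$. Since $\alpha>0$, the claim follows from Proposition~\ref{prop:time}(i).
\end{proof}

\begin{lemma}[The temperature is a strong solution]\label{lem:strong}
Let $r\in\{\frac65,\frac32\}$ and $\theta_0\in W^{2-2/r,r}(\Omega)$. Suppose that $\dot F\in L^q(Q)$ with $q>\frac52$ and $q\ge2r$. Then $\theta=\psi^y$ for some $\psi\in\cZ_{r,r}$. In particular, $\partial_t\theta\in L^r(Q)$.
\end{lemma}

\begin{proof}
\emph{Step 1 (Construction of a strong solution):}
We keep $y$ and the source $\src\in L^r(Q)$ fixed, and we extend $\Win$ to negative temperatures as an odd function. For $\chi\in L^r(Q)$, the function $\tilde c=c_V(F,\chi)$ is admissible. Let $\psi\in\cZ_{r,r}$ solve
\[
\gamma(\partial_t\psi+v\cdot\nabla\psi)+L\psi=g,\qquad B\psi=\kappa\theta_\flat,\qquad\psi^y(0)=\theta_0,
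\]
where $g^y=(\src-\partial_F\Win(F,\chi):\dot F)/\det F$. The initial and boundary data can be lifted to $\cZ_{r,r}$, and no compatibility between them is required since $r<3$ \cite{DHP}. By Lemma~\ref{lem:linear} and \eqref{lip}, $\psi$ exists, is unique, and is bounded in $\cZ_{r,r}$ independently of $\chi$.

The map $\chi\mapsto\psi^y$ thus has bounded range in $W^{1,r}(Q)$. It is continuous on $L^r(Q)$: along subsequences the coefficients converge boundedly almost everywhere, and the limit problem has a unique solution. Schauder's theorem provides a fixed point $\theta'$. By \eqref{euler} and the chain rule, $\theta'$ satisfies \eqref{weakheat} with the same $y$, $\src$, and data as $\theta$.

\emph{Step 2 (Identification):}
The difference $\vartheta:=\theta-\theta'$ lies in $L^1W^{1,1}\cap L^2L^{6/5}$. We have $\Win(F,\theta)-\Win(F,\theta')=\tilde c\vartheta$ with the admissible function $\tilde c=\int_0^1c_V(F,\theta'+s\vartheta)\di s$. Therefore
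\[
\int_Q\cK(F)\nabla\vartheta\cdot\nabla\varphi-\tilde c\vartheta\,\partial_t\varphi+\kappa\int_{I\times\Gamma}\vartheta\varphi=0
\]
for smooth $\varphi$ with $\varphi(T)=0$. By approximation, this extends to $\varphi\in C(I;C^1(\overline\Omega))\cap H^1L^6$ with $\varphi(T)=0$. Since $\dot y\in L^2L^6$, we may take $\varphi=\psi^y$, where $\psi$ is smooth with $B\psi=0$ and $\psi(T)=0$. Writing $\vartheta=\tilde\vartheta^y$, we get from \eqref{euler} and Green's formula
\[
\int_Q\tilde\vartheta\,\big(-\gamma(\partial_t\psi+v\cdot\nabla\psi)+L\psi\big)=0 .
\]
The left-hand side is continuous in $\psi\in\cZ_{2,6}$. By density, the identity holds for the solution of \eqref{backward} with $\tau=T$ and arbitrary $g\in L^2L^6$. Hence $\vartheta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}, first part]
Let the data be compatible. By Lemma~\ref{lem:first} and Lemma~\ref{lem:strong} with $r=\frac65$, we have $\partial_t\theta\in L^{6/5}(Q)$. By \eqref{lip},
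\[
|\delta_h\sigma(F,\theta)|^2\le C\big(|\delta_h\theta|^{6/5}+|\delta_hF|^2\big),
\]
so $\sigma(F,\theta)\in H^aL^2$ for all $a<\frac35$. Proposition~\ref{prop:time} with $a>\frac12$ gives $\dot F\in L^\infty L^2\cap L^3(Q)$ and, under \ref{H2}, the first statement in \eqref{reg2}. We can now apply Lemma~\ref{lem:strong} with $r=\frac32$. Together with \eqref{embed}, this completes the proof of \eqref{reg1}.

For arbitrary data, $(y,\theta)$ is a weak solution on $[t_1,T]$ with initial data $(y(t_1),\theta(t_1))$ for a.e.\ $t_1$. Moreover, for a.e.\ $t_1$ the deformation $y(t_1)$ satisfies \eqref{compat} by \eqref{mech}, and $\theta(t_1)\in W^{1,1}\subset W^{1/3,6/5}$. So Lemmas~\ref{lem:first} and~\ref{lem:strong} apply on $[t_1,T]$ with $r=\frac65$. Since $W^{2,6/5}\subset H^1$, the pair $(y(t_2),\theta(t_2))$ is compatible for a.e.\ $t_2>t_1$, and we restart at such a time.
\end{proof}

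\section{Integrability of second gradients up to the boundary}\label{sec:space}

By \eqref{reg1}, the stress $P$ in \eqref{mech} lies in $L^\infty L^2$. The remaining statement in \eqref{reg2} therefore follows by applying the next result at a.e.\ time. This completes the proof of Theorem~\ref{thm:reg}.

\begin{proposition}[Higher integrability]\label{prop:space}
Assume \ref{H1}--\ref{H2}. Let $u\in\cV$ and $P\in L^2(\Omega)$ with $\|u\|_{W^{2,p}}+\|P\|_2\le M$. Set $G=\nabla^2u$ and $S=\partial H(G)$, and suppose that $\int_\Omega S\tri\nabla^2z+P:\nabla z=0$ for all $z\in\cV$. Then $\|G\|_\lambda\le C(M,\lambda)$ for all $\lambda<3p$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Tangential derivatives):}
Let $X$ be a smooth vector field on $\overline\Omega$ that is tangent to $\Gamma$, and let $\chi_s$ be its flow. Then $u_s:=u\circ\chi_s\in\cV$. Put $j(s):=\int_\Omega H(\nabla^2u_s)$. After a change of variables, the argument of $H$ is a linear function of $(G,\nabla u)$ with coefficients that are smooth in $(s,x)$. By \ref{H2}, it follows that $j\in C^2$ and $|j''|\le C$ for small $s$.

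Using \ref{H2} again, together with the equation, we get
\[
c\sum_\pm\int_\Omega(1+|G|+|\nabla^2u_{\pm s}|)^{p-2}|\nabla^2(u_{\pm s}-u)|^2\le j(s)+j(-s)-2j(0)+\int_\Omega P:\nabla(u_s+u_{-s}-2u).
\]
With $e:=u-u_{-s}$, we have $u_s+u_{-s}-2u=e\circ\chi_s-e$. The right-hand side is thus at most $Cs^2+C|s|\,\|e\|_{H^2}$. The last term can be absorbed, so the left-hand side is at most $Cs^2$.

Let $m:=(1+|G|)^{p-2}$. Letting $s\to0$, we find $\partial_Xu\in H^2$ and $\int_\Omega m|\nabla^2\partial_Xu|^2\le C$. Since $|\nabla\partial_Xu|\le C(1+|G|)$, the function $(1+|\nabla\partial_Xu|)^{p/2}$ is bounded in $H^1\subset L^6$. Hence
\begin{equation}\label{tang}
\|\nabla\partial_Xu\|_{3p}\le C .
\end{equation}
Moreover, $|\nabla^2u_s-G\circ\chi_s|\le C|s|(1+|G\circ\chi_s|)$. With $m_s:=(1+|G|+|G\circ\chi_s|)^{p-2}$, we therefore have
\[
\int_\Omega m_s|G\circ\chi_s-G|^2\le Cs^2,\qquad|S\circ\chi_s-S|\le Cm_s|G\circ\chi_s-G| .
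\]
Suppose that $\|G\|_\lambda\le C$ for some $\lambda\in[p,3p)$, and let $\frac1r=\frac12+\frac{p-2}{2\lambda}$. Then $\|S\|_r\le C$, because $\frac{p-1}\lambda\le\frac1r$. By H\"older's inequality, $\|S\circ\chi_s-S\|_r\le C|s|$. Since $\chi_s$ maps $\Omega$ onto itself, this yields
\begin{equation}\label{tangS}
\Big|\int_\Omega S\tri\partial_X\zeta\Big|\le C\|\zeta\|_{r'}\qquad\text{for all }\zeta\in C^\infty(\overline\Omega).
\end{equation}

\emph{Step 2 (The normal component):}
Let $n$ be a smooth extension of $\nu$ to $\overline\Omega$. The fields $X_k:=e_k-n_kn$ are tangent to $\Gamma$. For a symmetric matrix $Y$, let $N:=Y-Yn\otimes n$ be the matrix with columns $YX_k$. A direct computation gives
\[
Y=(\tr Y)\,n\otimes n+N+N^Tn\otimes n-(\tr N)\,n\otimes n .
\]
Hence there are smooth tensor fields $\beta_k$ such that, for every $z$,
\begin{equation}\label{split}
\nabla^2z=\Delta z\otimes n\otimes n+\sum\nolimits_k\beta_k\,\partial_{X_k}\nabla z .
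\end{equation}
Put $S_n:=S:(n\otimes n)$ and $R:=1+\sum_k|\nabla\partial_{X_k}u|$. By convexity and \eqref{split},
\[
c|G|^p-C\le S\tri G\le C|S_n||G|+C(1+|G|)^{p-1}R .
\]
Distinguishing whether $|G|$ exceeds a large multiple of $R$ or not, we obtain
\begin{equation}\label{pointwise}
|G|^{p-1}\le C\big(|S_n|+R^{p-1}\big).
\end{equation}
Given $\psi\in C_c^\infty(\Omega;\R^d)$, let $z$ solve $\Delta z=\psi$ with $z=0$ on $\Gamma$. By \eqref{split}, the equation, and \eqref{tangS},
\[
\Big|\int_\Omega S_n\cdot\psi\Big|\le\Big|\int_\Omega P:\nabla z\Big|+\sum_k\Big|\int_\Omega S\tri\beta_k\partial_{X_k}\nabla z\Big|\le C\|\nabla z\|_{r'}\le C\|\psi\|_\ell,\qquad\frac1\ell=\frac1{r'}+\frac13 .
\]
Here $r'>2$, so $\ell>1$. Thus $\|S_n\|_{\ell'}\le C$ with $\frac1{\ell'}=\frac16+\frac{p-2}{2\lambda}$. Define $\lambda_+$ by
\[
\frac{p-1}{\lambda_+}=\frac16+\frac{p-2}{2\lambda}.
\]
Then $\lambda<\lambda_+<3p$, and \eqref{tang} and \eqref{pointwise} give $\|G\|_{\lambda_+}\le C$. Starting from $\lambda=p$, the iterates increase to the fixed point $3p$.
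\end{proof}

\section{Uniqueness and stability}\label{sec:unique}

In this section, $(y_i,\theta_i)$, $i=1,2$, are weak solutions satisfying \eqref{reg1}--\eqref{reg2}. An index $i$ indicates evaluation along the $i$-th solution, and $[X]:=X_1-X_2$. We set
\[
u:=[y],\quad U:=\nabla u,\quad\vartheta:=[\theta],\quad z:=\dot y_1+\dot y_2,\quad m:=(1+|G_1|+|G_2|)^{p-2}.
\]
Let $D_0$ be the sum of the two norms on the right-hand side of \eqref{stab}, and let
\[
E(\tau)^2:=\sup_{t\le\tau}\|U(t)\|_2^2+\int_0^\tau\!\!\int_\Omega m|[G]|^2 .
\]
This quantity controls $U$ in $L^2(0,\tau;L^6)$ and in $L^3((0,\tau)\times\Omega)$. The function $\beta(t):=1+\|\dot y_1(t)\|_{H^2}+\|\dot y_2(t)\|_{H^2}$ lies in $L^2(I)$.

We fix $\lambda<3p$ with $\lambda>\max\{6,2p,3(p-2)\}$. Then $G_i\in L^\infty L^6$, $(1+|G_i|)^{p/2}\in L^\infty L^4$, and $S_i\in L^\infty L^2$. Moreover, $m^{1/2}\in L^\infty L^\varrho$ with $\varrho=2\lambda/(p-2)>6$. Choose $b\in[4,6)$ with $\frac1b+\frac1\varrho\le\frac13$, and define $\ell\in(2,3)$ by $\frac1\ell=\frac16+\frac1b$. Since $|[S]|\le Cm|[G]|$ and $\frac12+\frac1\varrho\le\frac1{\ell'}$, we have
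\begin{equation}\label{dS}
\|[S]\|_{L^2(0,\tau;L^{\ell'})}\le CE(\tau).
\end{equation}
Subtracting the mechanical equations gives, for a.e.\ $t$,
\begin{equation}\label{diff}
\int_\Omega\A_1\dot U:\nabla Z=-\int_\Omega[S]\tri\nabla^2Z-\int_\Omega\big([\A]\dot F_2+[\sigma]\big):\nabla Z .
\end{equation}
As $S_i\in L^\infty L^2$, this holds for all $Z\in H^2\cap H^1_0$.

\subsection{The difference of the temperatures}
The key estimate bounds $\vartheta$ without any reference to $\dot U$.

\begin{proposition}\label{prop:temp}
For all $\tau\in(0,T]$, we have $\|\vartheta\|_{L^2(0,\tau;L^{b'})}\le C(D_0+E(\tau))$.
\end{proposition}

\begin{proof}
Space-time norms and the symbol $\iint$ now refer to $(0,\tau)\times\Omega$. We call a term \emph{controlled} if its modulus is at most
\[
C\Big(D_0+E(\tau)+\int_0^\tau\beta\|\vartheta\|_{b'}\di t\Big).
\]
Fix $g$ with $\|g\|_{L^2L^b}\le1$. In Steps 1--4 we show that $\iint g\vartheta$ is controlled.

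\emph{Step 1 (The dual problem):}
We write $[\Win]=\tilde c\vartheta+e$, where
\[
\tilde c:=\int_0^1c_V(F_1,\theta_2+s\vartheta)\di s,\qquad e:=\Win(F_1,\theta_2)-\Win(F_2,\theta_2).
\]
Then $\tilde c$ is admissible for $y_1$, and $|e|\le C|U|$. Let $\psi$ solve \eqref{backward} for $y_1$, with the right-hand side $\tilde g$ given by $\tilde g^{y_1}=g/\det F_1$, and put $\varphi:=\psi^{y_1}$. We use Lemma~\ref{lem:linear}, \eqref{euler}, \eqref{embed}, and the bounds $G_1\in L^\infty L^6$ and $\nabla\psi\in L^2L^\infty$ to get
\begin{equation}\label{phi}
\|\partial_t\varphi\|_{L^2L^b}+\|\varphi\|_{L^2W^{2,b}}+\|\varphi\|_{L^\infty W^{1,b}}+\|\varphi\|_{L^\infty L^\infty}\le C,\qquad\varphi(\tau)=0 .
\end{equation}
By \eqref{euler} and Green's formula,
\[
\iint g\vartheta=\iint\big(\cK_1\nabla\vartheta\cdot\nabla\varphi-\tilde c\vartheta\,\partial_t\varphi\big)+\kappa\int_0^\tau\!\!\int_\Gamma\vartheta\varphi .
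\]
In view of \eqref{reg1}, the function $\varphi$, extended by zero, may be used in \eqref{weakheat} for both solutions. Subtracting the two identities, we find
\begin{equation}\label{identity}
\iint g\vartheta=\iint\big(e\,\partial_t\varphi-[\cK]\nabla\theta_2\cdot\nabla\varphi\big)+\int_\Omega[\Win](0)\varphi(0)+\iint[\src]\varphi .
\end{equation}
The first two integrals are controlled. Here we use $\|U\|_{L^2L^6}\|\nabla\theta_2\|_{L^2L^2}\|\nabla\varphi\|_{L^\infty L^3}\le CE(\tau)$. By the symmetry of $\A_1$,
\begin{equation}\label{source}
[\src]=\A_1\dot U:\nabla z+[\A]\dot F_2:\dot F_2+[\pi]:\dot F_1+\pi_2:\dot U .
\end{equation}

\emph{Step 2 (Lower-order sources):}
The contribution of the second term in \eqref{source} is at most $C\|U\|_{L^3L^3}\|\dot F_2\|_{L^3L^3}^2$. The third term is controlled because $|[\pi]|\le C(|U|+|\vartheta|)$ and $\|\dot F_1\|_b\le C\beta$. In the fourth term we integrate by parts in time:
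\[
\iint\varphi\,\pi_2:\dot U=-\iint(\partial_t\varphi\,\pi_2+\varphi\,\partial_t\pi_2):U-\int_\Omega(\varphi\,\pi_2:U)(0).
\]
This is controlled, since $\pi_2$ is bounded and $|\partial_t\pi_2|\le C(|\dot F_2|+|\partial_t\theta_2|)\in L^{3/2}(Q)$.

\emph{Step 3 (A test function for the mechanical equation):}
It remains to treat $\iint\varphi\,\A_1\dot U:\nabla z$. The field $\varphi\nabla z$ is not a gradient, so we project it. For a.e.\ $t$, let $Z(t)\in H^1_0(\Omega)$ solve
\[
\diver(\A_1\nabla Z)=\diver(\varphi\,\A_1\nabla z),
\]
which is possible by \eqref{korn}. As $\dot u\in H^1_0(\Omega)$ and $\A_1$ is symmetric,
\begin{equation}\label{proj}
\int_\Omega\varphi\,\A_1\dot U:\nabla z=\int_\Omega\A_1\dot U:\nabla Z .
\end{equation}
The coefficients $\A_1(t)$ are bounded in $W^{1,6}(\Omega)$ and satisfy \eqref{korn}, hence also the Legendre--Hadamard condition. The Dirichlet problem for $\diver(\A_1\nabla\,\cdot)$ therefore has $W^{2,2}$- and $W^{2,\ell}$-estimates \cite{ADN}, uniformly in $t$. The first of these gives
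\begin{equation}\label{Z}
\|Z\|_{H^2}\le C\|\varphi\|_\infty\big(\|\nabla^2z\|_2+\|G_1\|_3\|\nabla z\|_6\big)+C\|\nabla\varphi\|_3\|\nabla z\|_6\le C\beta .
\end{equation}
The function $\zeta:=\varphi z-Z\in H^1_0(\Omega)$ solves $\diver(\A_1\nabla\zeta)=\diver(\A_1(z\otimes\nabla\varphi))$. Since
\[
\nabla^2Z-\varphi\nabla^2z=\big(\nabla^2(\varphi z)-\varphi\nabla^2z\big)-\nabla^2\zeta,
\]
the second estimate, applied to $\zeta$, yields
\[
\|\nabla^2Z-\varphi\nabla^2z\|_\ell\le C\big(\|G_1\|_6\|z\|_\infty\|\nabla\varphi\|_b+\|\nabla z\|_6\|\nabla\varphi\|_b+\|z\|_6\|\nabla^2\varphi\|_b\big).
\]
We have $z\in L^\infty L^6$ by \eqref{reg1}. With \eqref{phi}, it follows that
\begin{equation}\label{commutator}
\|\nabla^2Z-\varphi\nabla^2z\|_{L^2L^\ell}\le C .
\end{equation}
We now insert $Z$ into \eqref{diff}. By \eqref{Z}, the last integral there is at most
\[
C\big(\|U\|_6\|\dot F_2\|_2+\|U\|_2+\|\vartheta\|_{b'}\big)\beta,
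\]
whose time integral is controlled. By \eqref{dS}, \eqref{proj}, and \eqref{commutator}, we conclude that
\[
\iint\varphi\,\A_1\dot U:\nabla z+\iint\varphi\,[S]\tri(\dot G_1+\dot G_2)\qquad\text{is controlled.}
\]

\emph{Step 4 (The leading term):}
We have arrived at the term \eqref{intro}. Let
\[
\mathcal B:=2H(G_1)-2H(G_2)-(S_1+S_2)\tri[G].
\]
For a.e.\ $x$, the functions $G_i(\cdot,x)$ are absolutely continuous, and differentiation gives
\[
[S]\tri(\dot G_1+\dot G_2)=\partial_t\mathcal B+(\dot S_1+\dot S_2)\tri[G].
\]
By \ref{H2}, we have
\[
|\mathcal B|\le C(1+|G_1|+|G_2|)^{p/2}\,m^{1/2}|[G]|,\qquad|\dot S_i|\,|[G]|\le C(1+|G_i|)^{\frac{p-2}2}|\dot G_i|\;m^{1/2}|[G]| .
\]
In the second bound, $\dot G_i$ carries exactly the weight that appears in \eqref{reg2}. We integrate by parts in time and use \eqref{phi} and $(1+|G_i|)^{p/2}\in L^\infty L^4$. This gives
\[
\Big|\iint\varphi\,[S]\tri(\dot G_1+\dot G_2)\Big|\le C\big(\|\partial_t\varphi\|_{L^2L^4}+\|\varphi\|_{L^\infty L^\infty}\big)E(\tau)+C\|\mathcal B(0)\|_1\le C(E(\tau)+D_0).
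\]
Hence all terms in \eqref{identity} are controlled.

\emph{Step 5 (Absorption):}
Let $\Theta(\tau):=\|\vartheta\|_{L^2(0,\tau;L^{b'})}$, which is finite by \eqref{reg1}. Taking the supremum over $g$, we get for all $\tau$
\[
\Theta(\tau)\le C_1\Big(D_0+E(\tau)+\int_0^\tau\beta\|\vartheta\|_{b'}\di t\Big).
\]
We split $I$ into at most $1+4C_1^2\|\beta\|_{L^2(I)}^2$ intervals $[t_j,t_{j+1}]$ with $C_1\|\beta\|_{L^2(t_j,t_{j+1})}\le\frac12$. For $\tau\in[t_j,t_{j+1}]$, we obtain
\[
\Theta(\tau)\le2C_1\big(D_0+E(\tau)+\|\beta\|_{L^2(I)}\Theta(t_j)\big).
\]
Since $E$ is nondecreasing, the claim follows by induction on $j$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Theorem~\ref{thm:reg}, both solutions satisfy \eqref{reg1}--\eqref{reg2}. We take $Z=u$ in \eqref{diff} and integrate in time. By \eqref{korn}, \eqref{lip}, and the inequality $[S]\tri[G]\ge cm|[G]|^2$,
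\[
E(\tau)^2\le CD_0^2+C\int_0^\tau\!\!\int_\Omega(1+|\dot F_1|+|\dot F_2|)|U|^2+C\int_0^\tau\|\vartheta\|_{b'}\|U\|_b .
\]
Since $\dot F_i\in L^\infty L^2$ and $b\ge4$, the first integral is at most $C\|U\|^2_{L^2(0,\tau;L^b)}$. By Proposition~\ref{prop:temp}, the second is at most $C(D_0+E(\tau))\|U\|_{L^2(0,\tau;L^b)}$. Young's inequality gives
\[
E(\tau)^2\le CD_0^2+C\int_0^\tau\|U\|_b^2 .
\]
As $b<6$, we have $\|U\|_b^2\le\varepsilon\|\nabla U\|_2^2+C_\varepsilon\|U\|_2^2$ for every $\varepsilon>0$. Therefore
\[
E(\tau)^2\le CD_0^2+C\int_0^\tau E(t)^2\di t,
\]
and Gronwall's inequality yields $E(T)\le CD_0$. Together with Proposition~\ref{prop:temp} and $b'>\frac65$, this proves \eqref{stab}.

The argument of this section used only \eqref{reg1}--\eqref{reg2}. For arbitrary data, these hold on $[t_0,T]$ for each $t_0>0$, and $\theta_i$ is continuous on $(0,T]$ with values in $L^1(\Omega)$. Applying \eqref{stab} on $[t_0,T]$ gives the last assertion.
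\end{proof}

\end{document}
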